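\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\om}{\omega}
\newcommand{\vh}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\df}{\mathrm{def}}
\DeclareMathOperator{\dist}{dist}

\title[Definable selections and extensions]{A short proof of the definable Lipschitz selection and $C^{1,\om}$ extension theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{O-minimal structures, Whitney's extension problem, Lipschitz selections, quadratic minorants}
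\subjclass[2020]{03C64, 14P10, 26B35, 26E25, 46E15}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer proved that, for a definable modulus of continuity $\om$, a definable function on a closed set $X\subseteq\R^n$ has a definable $C^{1,\om}$-extension as soon as it has any $C^{1,\om}$-extension. Here definability refers to an o-minimal expansion of the real field. We give a short, self-contained proof of this result and of their theorem on definable Lipschitz selections. The gradient on $X$ is found by means of one inequality for orthogonal projections, and the extension is a supremum of averages of quadratic polynomials. The norm grows at most by a factor depending only on $n$, as Parusi\'nski and Rainer conjectured.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary solution of the $C^{1,\om}$-case of a problem of Bierstone and Milman: \emph{if a semialgebraic function on a compact subset of $\R^n$ has a $C^m$-extension, can the extension be chosen semialgebraic?}

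The answer is yes for $m=1$, by Aschenbrenner and Thamrongthanyalak \cite{AT}, and for $n\le2$, by Fefferman and Luli \cite{FL}. Bierstone, Campesato, and Milman \cite{BCM} treat the general case with a loss of derivatives. The $C^{1,\om}$-case is due to Parusi\'nski and Rainer \cite{PR}.

Their proof has two parts. First, the function is completed to a definable Whitney jet by carrying out definably the construction of Brudnyi and Shvartsman \cite{BS}, a finiteness principle for Lipschitz selections on weighted graphs. Second, the jet is extended by the main theorem of the separate paper \cite{PRjets}, which rests on uniform $\Lambda_p$-stratifications and Gromov's inequality. We replace both parts by direct arguments that use only linear algebra, calculus, and basic facts on convex functions.

\subsection{Main results}

We fix an o-minimal expansion of the real field, to which the word \emph{definable} refers. The trace norms below are recalled in Section~\ref{ssec:spaces}.

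\begin{maintheorem}\label{thm:A}
Let $\om$ be a definable modulus of continuity and $f$ a definable function on a closed definable set $X\subseteq\R^n$. The following are equivalent.
\begin{enumerate}
\item $f$ extends to a function in $C^{1,\om}(\R^n)$.
\item $f$ extends to a definable function in $C^{1,\om}(\R^n)$.
\end{enumerate}
In that case,
\begin{equation}\label{eq:norms}
\|f\|_{C^{1,\om}(\R^n)|_X}\le\|f\|_{C^{1,\om}_{\df}(\R^n)|_X}\le C(n)\,\|f\|_{C^{1,\om}(\R^n)|_X}.
\end{equation}
In particular, the two trace norms have the same bounded sets of definable functions.
\end{maintheorem}

This contains the main theorem of \cite{PR}. There, \eqref{eq:norms} is proved for $\om(t)=t$ and compact $X$, and conjectured for general $\om$. On the way we recover the other two main results of \cite{PR}.

\begin{maintheorem}\label{thm:B}
Let $\Ga$ be a definable map from a definable pseudometric space to the set of affine subspaces of $\R^n$. If $\Ga$ has a $\lambda$-Lipschitz selection, then it has a definable $C(n)\lambda$-Lipschitz selection.
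\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $\om$ be a definable modulus of continuity, and let $A:X\to\R^{N\times M}$ and $b:X\to\R^N$ be definable maps on $X\subseteq\R^n$. If the system $Af=b$ has an $\om$-H\"older solution $f:X\to\R^M$, then it has a definable solution $g$ with $|g|_\om\le C(M)\,|f|_\om$.
\end{maintheorem}

There are two new ingredients. The first is Lemma~\ref{lem:proj}, which compares the projections of a point to two affine subspaces. It yields a selection theorem for maps with \emph{arbitrary} values, Theorem~\ref{thm:sel}, which applies directly to the set of possible gradients at a point of $X$. No spaces of pairs, graphs, polytopes, or finiteness principles are needed. The scheme of raising the dimension step by step, alternating orthogonal projections with McShane's formula \cite{McS}, is taken from \cite{BS}; see also \cite{Sh84}. The refinements \eqref{eq:refine} are Shvartsman's balanced refinements \cite{Sh22}, relatives of those of Fefferman and Klartag \cite{FK}.

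The second is a definable substitute for convolution. Averaging a function $h$ over balls may destroy definability; this is the obstacle in Paw{\l}ucki's extension operator \cite{Paw}. We average the quadratic polynomials below $h$ instead, and take the supremum. The closest earlier constructions are those of Azagra, Le Gruyer, and Mudarra \cite{ALM} and of Azagra and Mudarra \cite{AM}, from which we borrow the envelope \eqref{eq:h} and the idea of taking a supremum over its minorants. Their formula is definable for $\om(t)=t$, as observed in \cite{PR}, but for general $\om$ their minorants involve an unbounded number of parameters.

Let us also mention two recent papers on definable jets. Kocel-Cynk, Paw{\l}ucki, and Valette \cite{KPV26} simplify the proof of the o-minimal extension theorem for $C^p$-Whitney fields. Kratsios and Zimmermann \cite{KZ} give an $\R_{\exp}$-definable $C^{s,1}$-extension formula for jets on finite sets, with bounds independent of the number of points.

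Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:selection}, and Theorem~\ref{thm:A} in Section~\ref{sec:extension}.

\subsection*{Notation}

We write $|\cdot|$ for the Euclidean norm and $B(x,r)$ for closed balls. The letter $C$ stands for positive constants that depend only on $n$ and may change from line to line. A \emph{$k$-flat} is a nonempty affine subspace $A\subseteq\R^n$ of dimension $k$; thus there are no $(-1)$-flats. The orthogonal projection to $A$ is $\pi_A$. For nonempty $S\subseteq\R^n$ we put
\[
e(S,A):=\sup_{z\in S}\dist(z,A)\in[0,\infty].
\]

\section{Preliminaries}

\subsection{Definability}\label{ssec:def}

We refer to \cite{vdD} for o-minimal structures. All we use is that semialgebraic sets are definable and that definable sets are stable under boolean operations, products, and projections. Consequently, whatever is described by a first-order formula in definable data is definable. This applies to the supremum and the infimum of a definable family of functions, where they are finite.

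We may quantify over polynomials of degree at most $2$, through their coefficients. We may also quantify over $k$-flats: write $A=a+P\R^n$, where $P$ is a symmetric matrix with $P^2=P$ and trace $k$, and note that $\pi_Az=a+P(z-a)$.

\subsection{Spaces of differentiable functions}\label{ssec:spaces}

A \emph{modulus of continuity} is a continuous, nondecreasing, concave function $\om$ on $[0,\infty)$ with $\om(0)=0$ and $\om(t)>0$ for $t>0$. A map $g$ is \emph{$\om$-H\"older} if $|g|_\om:=\sup_{x\ne y}|g(x)-g(y)|/\om(|x-y|)$ is finite. The space $C^{1,\om}(\R^n)$ consists of the $C^1$-functions $F$ with
\[
\|F\|_{C^{1,\om}}:=\max\{\sup|F|,\ \sup|\nabla F|,\ |\nabla F|_\om\}<\infty.
\]
This norm agrees with that of \cite{PR} up to factors depending only on $n$. For $f:X\to\R$, the trace norm $\|f\|_{C^{1,\om}(\R^n)|_X}$ is the infimum of $\|F\|_{C^{1,\om}}$ over all extensions $F$ of $f$. The infimum over the definable extensions is $\|f\|_{C^{1,\om}_{\df}(\R^n)|_X}$.

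Put $\vh(t):=t\,\om(t)$. Then $\vh$ is increasing and $\vh(t)/t^2$ is nonincreasing. Hence
\begin{equation}\label{eq:phi1}
\vh(\lambda s)\le\lambda^2\vh(s),\qquad
\vh(s)\le\vh(r)\Big(1+\frac{s^2}{r^2}\Big),\qquad s\ge0,\ r>0,\ \lambda\ge1.
\end{equation}
Moreover,
\begin{equation}\label{eq:phi2}
\vh(|u+v|)+\vh(|u-v|)\le2\vh(|u|)+2\vh(|v|),\qquad u,v\in\R^n.
\end{equation}
Indeed, $\om$ is an infimum of functions $a+bt$ with $a,b\ge0$. So $\Phi(s):=\vh(\sqrt s)=\inf(a\sqrt s+bs)$ is concave, and subadditive since $\Phi(0)=0$. By the parallelogram law, the left side of \eqref{eq:phi2} is at most $2\Phi(|u|^2+|v|^2)\le2\Phi(|u|^2)+2\Phi(|v|^2)$.

\subsection{Pseudometric spaces and set-valued maps}

A pseudometric space $(\cM,\rho)$ is \emph{definable} if the set $\cM\subseteq\R^N$ and the function $\rho:\cM^2\to[0,\infty)$ are. A map $\Ga:\cM\to2^{\R^n}$ is \emph{definable} if $\{(x,z):z\in\Ga(x)\}$ is. A \emph{$\lambda$-Lipschitz selection} of $\Ga$ is a map $f:\cM\to\R^n$ with $f(x)\in\Ga(x)$ and $|f(x)-f(y)|\le\lambda\rho(x,y)$ for all $x,y\in\cM$.

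\section{Definable Lipschitz selections}\label{sec:selection}

\subsection{An inequality for orthogonal projections}

\begin{lemma}\label{lem:proj}
Let $0\le k<n$, $c\ge1$, $u\in\R^n$, and $\emptyset\ne S\subseteq\R^n$. Suppose that $\dist(u,H)\le c\,e(S,H)$ for every $(k-1)$-flat $H$. Then, for all $k$-flats $A$ and $A'$,
\[
|\pi_Au-\pi_{A'}u|\le2c\,\big(e(S,A)+e(S,A')\big).
\]
\end{lemma}

\begin{proof}
We may assume that $s:=e(S,A)+e(S,A')$ is finite and, by symmetry, that $\dist(u,A)\le\dist(u,A')$. Let $P,P'$ be the linear parts of $\pi_A,\pi_{A'}$, and put $w:=\pi_Au-\pi_{A'}u$. We claim that every unit vector $\nu$ normal to $A'$ satisfies
\begin{equation}\label{eq:nu}
\langle\nu,w\rangle^2+|P\nu|^2\dist(u,A)^2\le2c^2s^2.
\end{equation}
The affine function $\ell(z):=\langle\nu,\pi_Az-\pi_{A'}u\rangle$ has gradient $P\nu$, and $\ell(u)=\langle\nu,w\rangle$. For $z\in S$ we have $|\ell(z)|=|\langle\nu,\pi_Az-\pi_{A'}z\rangle|\le s$. If $P\nu=0$, then $\ell$ is constant and \eqref{eq:nu} follows. Otherwise $H:=A\cap\ell^{-1}(0)$ is a $(k-1)$-flat, and by Pythagoras' theorem
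\[
|P\nu|^2\dist(z,H)^2=\ell(z)^2+|P\nu|^2\dist(z,A)^2,\qquad z\in\R^n.
\]
This quantity is at most $2s^2$ on $S$. By hypothesis, it is then at most $2c^2s^2$ at $u$, which is \eqref{eq:nu}.

Taking the supremum over $\nu$ in \eqref{eq:nu} gives $|w-P'w|^2\le2c^2s^2$. Next, write $\pi_Au-u=\dist(u,A)\,\nu'$ with a unit vector $\nu'$ normal to $A$. The proof of \eqref{eq:nu} also applies with $A$ and $A'$ interchanged. Since $P'(u-\pi_{A'}u)=0$, we get
\[
|P'w|^2=|P'\nu'|^2\dist(u,A)^2\le|P'\nu'|^2\dist(u,A')^2\le2c^2s^2.
\]
Hence $|w|^2\le4c^2s^2$.
\end{proof}

\subsection{The selection theorem}

\begin{theorem}\label{thm:sel}
Let $(\cM,\rho)$ be a definable pseudometric space and $\Ga:\cM\to2^{\R^n}$ a definable map with a $1$-Lipschitz selection. Put $C_0:=(3\sqrt n)^n$. There is a definable $C_0$-Lipschitz map $g:\cM\to\R^n$ such that
\begin{equation}\label{eq:sel}
|\ell(g(x))|\le C_0\sup_{z\in\Ga(x)}|\ell(z)|
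\end{equation}
for all $x\in\cM$ and all affine functions $\ell:\R^n\to\R$.
\end{theorem}

\begin{proof}
Put $\Ga_{n-1}:=\Ga$ and, for $k=n-1,\dots,0$,
\begin{equation}\label{eq:refine}
\Ga_{k-1}(x):=\{z\in\R^n:\dist(z,\Ga_k(y))\le\rho(x,y)\text{ for all }y\in\cM\}.
\end{equation}
These maps are definable. Their values are nonempty, because a $1$-Lipschitz selection of $\Ga_k$ is also a selection of $\Ga_{k-1}$.

Let $c_k:=(3\sqrt n)^{k+1}$. By induction on $k=-1,\dots,n-1$, we construct definable $c_k$-Lipschitz maps $g_k:\cM\to\R^n$ with
\begin{equation}\label{eq:ind}
\dist(g_k(x),A)\le c_k\,e(\Ga_k(x),A)\quad\text{for all $x\in\cM$ and all $k$-flats $A$.}
\end{equation}
Then $g:=g_{n-1}$ is as required: \eqref{eq:sel} is trivial for constant $\ell$, and otherwise it is \eqref{eq:ind} for the hyperplane $\ell^{-1}(0)$.

For $k=-1$ the condition \eqref{eq:ind} is void, and we take $g_{-1}:=0$. Let $k\ge0$ and $c:=c_{k-1}$. Let $\Sigma$ be the definable set of all triples $(x,A,r)$, where $x\in\cM$, $A$ is a $k$-flat, and $e(\Ga_k(x),A)\le r<\infty$. If $\Sigma$ is empty, take $g_k:=0$.

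Otherwise, let $(x,A,r),(x',A',r')\in\Sigma$. By \eqref{eq:refine}, the set $S:=\Ga_{k-1}(x)$ satisfies $e(S,A)\le r$ and $e(S,A')\le r'+\rho(x,x')$. By the induction hypothesis, Lemma~\ref{lem:proj} applies to $u:=g_{k-1}(x)$. As $\pi_{A'}\circ g_{k-1}$ is $c$-Lipschitz, we obtain
\begin{equation}\label{eq:pair}
|\pi_Ag_{k-1}(x)-\pi_{A'}g_{k-1}(x')|\le3c\,\big(r+r'+\rho(x,x')\big).
\end{equation}
Define the $j$-th coordinate of $g_k$ by
\[
g_k(x)_j:=\inf_{(x',A',r')\in\Sigma}\Big(\big(\pi_{A'}g_{k-1}(x')\big)_j+3c\,\big(r'+\rho(x,x')\big)\Big).
\]
If $(x,A,r)\in\Sigma$, then
\[
-3cr\le g_k(x)_j-\big(\pi_Ag_{k-1}(x)\big)_j\le3cr.
\]
The lower bound is \eqref{eq:pair}, and the upper bound comes from the term $(x',A',r')=(x,A,r)$. This gives \eqref{eq:ind}. Finally, each coordinate of $g_k$ is an infimum of a definable family of $3c$-Lipschitz functions and is finite at some point. So it is finite everywhere, definable, and $3c$-Lipschitz. Thus $g_k$ is $c_k$-Lipschitz.
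\end{proof}

\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}

For Theorem~\ref{thm:B}, apply Theorem~\ref{thm:sel} with the pseudometric $\lambda\rho$. By \eqref{eq:sel}, every affine function that vanishes on the affine subspace $\Ga(x)$ vanishes at $g(x)$. Hence $g(x)\in\Ga(x)$.

Theorem~\ref{thm:C} is the special case $\Ga(x)=\{z\in\R^M:A(x)z=b(x)\}$, where $X$ carries the metric $\om(|x-y|)$. \qed

\section{Definable $C^{1,\om}$ extension}\label{sec:extension}

In this section, $\om$ is a definable modulus of continuity and $X\subseteq\R^n$ is nonempty, closed, and definable.

\subsection{From functions to Whitney jets}

Given $f:X\to\R$ and $g:X\to\R^n$, put $T_y(x):=f(y)+\langle g(y),x-y\rangle$. We call $(f,g)$ a \emph{Whitney jet with constant $K$} (for $\om$) if
\[
|f(x)-T_y(x)|\le K\vh(|x-y|),\qquad|g(x)-g(y)|\le K\om(|x-y|),\qquad x,y\in X.
\]

\begin{proposition}\label{prop:jet}
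Let $G\in C^1(\R^n)$ satisfy $|\nabla G|_\om\le1$ and $\sup|\nabla G|\le m$, and let $f:=G|_X$ be definable. There is a definable $g:X\to\R^n$ with $\sup|g|\le C_0m$ such that $(f,g)$ is a Whitney jet with constant $C_0$.
\end{proposition}

\begin{proof}
Equip $X$ with the metric $\om(|x-y|)$. By Taylor's formula, $\nabla G|_X$ is a $1$-Lipschitz selection of the definable map
\[
\Ga(y):=\{z\in B(0,m):|f(x)-f(y)-\langle z,x-y\rangle|\le\vh(|x-y|)\text{ for all }x\in X\}.
\]
Take $g$ from Theorem~\ref{thm:sel}, and apply \eqref{eq:sel} at the point $y$ to the affine functions $z\mapsto f(x)-f(y)-\langle z,x-y\rangle$ and $z\mapsto\langle z,\nu\rangle$, where $x\in X$ and $|\nu|=1$.
\end{proof}

\subsection{A regularized distance}

Let $d(x):=\dist(x,X)$. We smooth $d^2$ by a sup-convolution in the manner of Lasry and Lions \cite{LL}. (For semialgebraic regularized distances of higher order, see \cite{KPV24}.)

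\begin{lemma}\label{lem:delta}
There is a definable $\sqrt2$-Lipschitz function $\delta$ on $\R^n$ with $d\le\delta\le\sqrt2\,d$ such that $D:=\delta^2$ is differentiable, $|\nabla D|\le\sqrt8\,\delta$, and
\begin{equation}\label{eq:D}
|D(x+v)-D(x)-\langle\nabla D(x),v\rangle|\le2|v|^2,\qquad x,v\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Put $D(x):=\sup_{z\in\R^n}\big(d(z)^2-2|x-z|^2\big)$. Since $d(z)^2\le2d(x)^2+2|x-z|^2$, we have $d^2\le D\le2d^2$. The function $D+2|\cdot|^2$ is a supremum of affine functions, hence convex. On the other hand, $d(z)^2-|z|^2=\inf_{y\in X}(|y|^2-2\langle y,z\rangle)$ is concave. So
\[
D(x)-2|x|^2=\sup_{z}\big(d(z)^2-|z|^2-|z-2x|^2\big)
\]
is concave, being the supremum over $z$ of a concave function of $(x,z)$. At each $x$ we therefore find vectors $\xi,\xi'$ with
\[
\langle\xi,v\rangle-2|v|^2\le D(x+v)-D(x)\le\langle\xi',v\rangle+2|v|^2,\qquad v\in\R^n.
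\]
This forces $\xi=\xi'$ and proves \eqref{eq:D}. Taking $v=-\nabla D(x)/4$ and using $D\ge0$, we get $|\nabla D|^2\le8D$. Then \eqref{eq:D} gives $D(x+v)\le(\delta(x)+\sqrt2\,|v|)^2$ for $\delta:=\sqrt D$, so $\delta$ is $\sqrt2$-Lipschitz.
\end{proof}

\subsection{Extension of Whitney jets}

\begin{theorem}\label{thm:ext}
Let $(f,g)$ be a definable Whitney jet on $X$ with constant $K>0$. There is a definable $F\in C^1(\R^n)$ with $F|_X=f$, $\nabla F|_X=g$, and $|\nabla F|_\om\le C(n)K$.
\end{theorem}

\begin{proof}
We may assume $K=1$. Put
\begin{equation}\label{eq:h}
h(x):=\inf_{y\in X}\big(T_y(x)+6\vh(|x-y|)\big),
\end{equation}
and let $\cQ$ be the set of polynomials $q$ of degree at most $2$ with $q\le h$ on $\R^n$. For $(x,t)\in\R^n\times\R$, the mean value of $z\mapsto q(x+tz)$ over the unit ball is
\[
\bar q(x,t):=q(x)+\frac{t^2\Delta q}{2n+4},
\]
where the Laplacian $\Delta q$ is a constant. The extension is
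\begin{equation}\label{eq:F}
F(x):=U(x,\delta(x)),\qquad\text{where}\quad U(x,t):=\sup_{q\in\cQ}\bar q(x,t).
\end{equation}
Claim~\ref{cl:size} shows that $h$, $U$, and $F$ are finite; they are then definable by Section~\ref{ssec:def}. The reason for the smoothness of $F$ is that the second differences of $U$ are bounded above (Claim~\ref{cl:second}), while $U$ is touched from below by polynomials (Claim~\ref{cl:taylor}).

\begin{claim}\label{cl:size}
The function $U$ is finite, and for all $x\in\R^n$ and $y\in X$,
\[
|h(x)-T_y(x)|\le6\vh(|x-y|),\qquad|F(x)-T_y(x)|\le108\,\vh(|x-y|).
\]
\end{claim}

Let $y'\in X$ and $R:=\max\{|x-y|,|x-y'|\}$. Then
\begin{align*}
T_y(x)-T_{y'}(x)&=f(y)-T_{y'}(y)+\langle g(y)-g(y'),x-y\rangle\\
&\le\vh(2R)+R\,\om(2R)\le6\vh(R)\le6\vh(|x-y|)+6\vh(|x-y'|).
\end{align*}
This gives the lower bound for $h$, and the upper bound holds by definition.

Now let $r>|x-y|+|t|$, so that $B(x,|t|)\subseteq B(y,r)$. On this ball, every $q\in\cQ$ is at most $T_y+6\vh(r)$. The polynomial $T_y-6\vh(r)(1+|\cdot-y|^2/r^2)$ belongs to $\cQ$, by \eqref{eq:phi1}, and it is at least $T_y-12\vh(r)$ on the ball. Thus $|U(x,t)-T_y(x)|\le12\vh(r)$. For $t=\delta(x)\le2|x-y|$ we may let $r$ decrease to $3|x-y|$, and the claim follows.

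\begin{claim}\label{cl:second}
For $x,v\in\R^n$, $t>0$, and $\tau\in\R$,
\[
U(x+v,t+\tau)+U(x-v,t-\tau)-2U(x,t)\le24\,\vh(|v|+|\tau|).
\]
\end{claim}

By \eqref{eq:phi2} and \eqref{eq:h},
\begin{equation}\label{eq:hsecond}
h(w+u)+h(w-u)-12\vh(|u|)\le2h(w),\qquad w,u\in\R^n.
\end{equation}
We may assume $r:=|v|+|\tau|>0$. Given $q_+,q_-\in\cQ$, define a polynomial $q$ of degree at most $2$ by
\[
2q(w):=q_+(w+u)+q_-(w-u)-12\vh(r)\Big(1+\frac{|u|^2}{r^2}\Big),
\]
where $w=x+tz$ and $u=v+\tau z$, for $z\in\R^n$. By \eqref{eq:phi1} and \eqref{eq:hsecond}, $q\in\cQ$. Take the mean over $|z|\le1$, where $|u|\le r$. This gives
\[
2U(x,t)\ge2\bar q(x,t)\ge\bar q_+(x+v,t+\tau)+\bar q_-(x-v,t-\tau)-24\vh(r),
\]
and it remains to take the supremum over $q_+$ and $q_-$.

\begin{claim}\label{cl:taylor}
For each $x\in\R^n$ there is an affine function $L_x$, equal to $T_x$ if $x\in X$, such that
\[
|F(x+v)-L_x(x+v)|\le C\vh(|v|),\qquad v\in\R^n.
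\]
\end{claim}

For $x\in X$ this is Claim~\ref{cl:size}. Fix $x\notin X$, put $t:=\delta(x)>0$, and choose $y\in X$ with $|x-y|\le t$. Subtracting the jet of an affine function from $(f,g)$ subtracts that function from $h$ and from $F$. So we may assume $T_y=0$.

Consider the nonempty closed set of all $q\in\cQ$ with $\bar q(x,t)\ge F(x)-\vh(t)$. For such $q$, Claim~\ref{cl:size} shows that the polynomial $z\mapsto24\vh(t)-q(x+tz)$ is nonnegative on the unit ball and has mean at most $C\vh(t)$ there. In other words, its $L^1$-norm on the ball is at most $C\vh(t)$. All norms on the polynomials of degree at most $2$ are equivalent, so
\begin{equation}\label{eq:coeff}
|q(x)|+t\,|\nabla q(x)|+t^2\,|\nabla^2q|\le C\vh(t).
\end{equation}
The set is therefore compact, and it contains some $q$ with $\bar q(x,t)=U(x,t)$. Fix this $q$, put
\[
\psi:=\bar q(\cdot,\delta(\cdot))=q+\frac{\Delta q}{2n+4}\,D,
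\]
and let $L_x$ be the first order Taylor polynomial of $\psi$ at $x$. By \eqref{eq:coeff} and Lemma~\ref{lem:delta},
\begin{equation}\label{eq:psi}
|L_x(x+v)|\le C\vh(t)\Big(1+\frac{|v|}{t}\Big),\qquad
|(\psi-L_x)(x+v)|\le C\vh(t)\frac{|v|^2}{t^2}.
\end{equation}

Suppose that $|v|\ge t$. Then $|L_x(x+v)|\le C\om(t)|v|\le C\vh(|v|)$. Also $|F(x+v)|\le C\vh(|v|)$, by Claim~\ref{cl:size}, since $|x+v-y|\le2|v|$. The required estimate follows.

Suppose that $|v|\le t$, so that $\vh(t)|v|^2/t^2\le\vh(|v|)$. Put $\tau:=\delta(x+v)-t$; then $|\tau|\le2|v|$. The function $E:=U-\bar q$ is nonnegative on $\R^n\times\R$ and vanishes at $(x,t)$. By Claim~\ref{cl:second} and \eqref{eq:coeff},
\begin{align*}
0\le(F-\psi)(x+v)&=E(x+v,t+\tau)\\
&\le E(x+v,t+\tau)+E(x-v,t-\tau)-2E(x,t)\\
&\le24\vh(3|v|)+C\vh(t)\frac{|v|^2}{t^2}\le C\vh(|v|).
\end{align*}
Together with \eqref{eq:psi}, this proves Claim~\ref{cl:taylor}.

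\medskip

By Claim~\ref{cl:taylor}, $F$ is differentiable and $L_x$ is its first order Taylor polynomial at $x$. In particular, $F=f$ and $\nabla F=g$ on $X$. If $r:=|x-x'|>0$, then $|L_x-L_{x'}|\le|L_x-F|+|F-L_{x'}|\le C\vh(r)$ on $B(x,r)$. Since $L_x-L_{x'}$ is affine, $|\nabla F(x)-\nabla F(x')|\le C\vh(r)/r=C\om(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The case $X=\emptyset$, the implication (2)~$\Rightarrow$~(1), and the first inequality in \eqref{eq:norms} are trivial. By homogeneity, it suffices to start from an extension $G$ of $f$ with $\|G\|_{C^{1,\om}}\le1$ and to find a definable extension of norm at most $C$.

Let $m:=\sup|\nabla G|\le1$. If $m=0$, then $G$ is constant, hence definable. Otherwise $\sigma:=\min\{\om,2m\}$ is a definable modulus of continuity, and $|\nabla G|_\sigma\le1$. Proposition~\ref{prop:jet} and Theorem~\ref{thm:ext}, applied with $\sigma$, give a definable $C^1$-extension $F$ of $f$ with $|\nabla F|_\sigma\le C$ and $|\nabla F|\le Cm$ on $X$. Since $\sigma\le2m$, we have $|\nabla F|\le Cm$ on all of $\R^n$.

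It remains to make $F$ bounded. Let $\chi$ be the piecewise polynomial function with $\chi(0)=0$ and $\chi'(s)=\min\{1,\max\{0,2-|s|\}\}$. Then $|\chi|\le3/2$, and $\chi(s)=s$ for $|s|\le1$. So $\widetilde F:=\chi\circ F$ is a definable extension of $f$ with $|\widetilde F|\le3/2$ and $|\nabla\widetilde F|\le C$. As $\chi'$ is $1$-Lipschitz with values in $[0,1]$,
\[
|\nabla\widetilde F(x)-\nabla\widetilde F(x')|\le C\om(r)+Cm\min\{1,mr\},\qquad r:=|x-x'|.
\]
Taylor's formula for $G$ and $|G|\le1$ give $sm\le2+s\,\om(s)$ for all $s>0$. For $s=4/m$ this reads $\om(4/m)\ge m/2$. Since $\om$ is concave and nondecreasing,
\[
\om(r)\ge\frac m2\min\Big\{1,\frac{mr}4\Big\}\ge\frac m8\min\{1,mr\}.
\]
Hence $|\nabla\widetilde F|_\om\le C$, and the proof is complete. \qed

\subsection{Remarks on the scope of the proof}

Only the closure properties of Section~\ref{ssec:def} were used; cell decomposition and definable choice never entered. So all results hold in every expansion of the real field, o-minimal or not, with definability understood with parameters.

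The tools used in \cite{PR} yield further information that is not part of Theorems~\ref{thm:A}--\ref{thm:C} and that we do not reprove. The method of \cite{BS} gives sharp finiteness numbers. The theorem of \cite{PRjets} covers jets of every order and moduli that need not be definable, and its extensions are of class $C^p$ outside $X$.

\end{document}
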